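# Wright-Fisher bridges from zero to zero by monotonicity and moment duality

Claude

*Autonomous unpublished manuscript*

**Abstract** An allele that arises at time $0$ and is lost at time $T$ has a frequency described by a Wright-Fisher bridge from $0$ to $0$. Griffiths, Jenkins and Spanò found the density of this bridge, allowing selection and one-way mutation, from series expansions of the transition density. Here the density is derived without those expansions. A ratio of two transition densities is monotone in the end point, so it has a limit at $0$, and any approximate identity can be used to evaluate the limit. The generator applied to $(1-y)^n$ is an approximate identity for which moment duality gives the value at once. One argument covers the models with and without selection or mutation. It also expresses the density under selection through a one-dimensional birth and death process with explicit rates.

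**Keywords:** Wright-Fisher bridges, Ancestral selection graph, Total positivity, Moment duality.

## 1. Introduction

The history of a mutant allele with a known lifetime is modelled by a Wright-Fisher diffusion pinned at frequency $0$ at two times. Since $0$ is absorbing, this bridge is defined as the limit of bridges from $x$ to $z$ as $x,z\to0$. Schraiber, Griffiths and Evans (2013) calculated its density in the neutral model without mutation. Griffiths, Jenkins and Spanò (2018), abbreviated GJS below, added mutation away from the allele and genic selection. Their Theorems 2, 3 and 4 write the density at time $t$ as a product of two sums over ancestral lineages, one for each end of the bridge. This paper gives a simpler proof of these three theorems.

The derivation in GJS extracts the leading term at $0$ from a mixture expansion of the whole transition density. The neutral expansion is due to Griffiths (1980) and Ethier and Griffiths (1993). The expansion with selection is the main result of Barbour, Ethier and Griffiths (2000), and involves a coupling construction of a multitype process started at infinity. Sant, Jenkins and Ruggiero (2026) obtain another expansion, with explicit rates, by adapting that construction.

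Much less is needed for the bridge. Its density is determined by the ratios $f(y,z;t)/f(\frac12,z;t)$ of transition densities. By the inequality of Karlin and McGregor (1959) these are monotone in $z$, which gives both their convergence as $z\to0$ and the domination needed to integrate the limit. No estimate of $f$ near the boundary is required. The limit is then identified by differentiating the moment duality in time.

The tools are classical. Moment duality goes back to Shiga (1981); see Athreya and Swart (2005) for the form with selection. The dual counts lines in the ancestral selection graph of Krone and Neuhauser (1997), with lines removed at mutations (Baake and Wakolbinger, 2018). Mano (2009) used it, started at infinity, to study fixation times. The product form of the answer is also familiar from the excursion theory of linear diffusions, where the factors are hitting time densities (Salminen, Vallois and Yor, 2007). The contribution here is the short route from these tools to the genealogical formulae.

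Section 2 collects the facts used about the diffusion and its dual. The bridge density is derived at the start of Section 3. Section 3.1 specializes it to the neutral formulae of GJS. Section 3.2 translates it into the typed lineages in which their theorem on selection is stated. A moment bound used only in that translation is proved in the Appendix.

## 2. The diffusion and its moment dual

Fix $\theta\ge0$ and $\gamma\geq0$. The frequency $X_t$ of an allele $A$, with selective advantage $\gamma$ and mutation to the other allele $a$ at rate $\theta/2$, is the diffusion on $[0,1]$ with generator

$$
\mathcal L=\tfrac12y(1-y)\frac{d^2}{dy^2}+\tfrac12\big(\gamma y(1-y)-\theta y\big)\frac{d}{dy}.
$$

Write $P_t\phi(y)=\mathbb E_y\phi(X_t)$. Falling and rising factorials are denoted by $a_{[k]}$ and $a_{(k)}$. Constants $C$ may depend on $\theta$, $\gamma$ and on fixed times and exponents.

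### 2.1. The transition density

Let $f(x,y;t)$ be the transition density on $(0,1)$. As for any regular one-dimensional diffusion (Itô and McKean, 1965, Section 4.11), it is positive and continuous, satisfies the Chapman-Kolmogorov equation, and is reversible with respect to the speed density:

$$
m(x)f(x,y;t)=m(y)f(y,x;t),\qquad m(y)=y^{-1}(1-y)^{\theta-1}e^{\gamma y}. \tag{1}
$$

The inequality of Karlin and McGregor (1959) states that

$$
f(y,z;t)f(y',z';t)\ \ge\ f(y,z';t)f(y',z;t),\qquad y<y',\quad z<z'. \tag{2}
$$

To see it, run independent copies of the diffusion from $y$ and $y'$. If they finish in disjoint small intervals around $z'$ and $z$ respectively, they must have met. Exchanging the paths after their first meeting preserves the joint law and exchanges the end points. Shrinking the intervals gives (2).

### 2.2. The number of ancestral lineages

Put $\lambda_n=n(n+\theta-1)/2$, and let $N_t$ be the birth and death process with generator

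$$
\mathcal Gw(n)=\lambda_n\big(w(n-1)-w(n)\big)+\tfrac12\gamma n\big(w(n+1)-w(n)\big).
$$

It is dominated by a Yule process. Dynkin's formula therefore applies to functions of polynomial growth, which justifies the differentiation of expectations below.

Applying $\mathcal L$ in $y$ or $\mathcal G$ in $n$ to $(1-y)^n$ gives the same result. Hence, with $X$ and $N$ independent, $\mathbb E(1-X_s)^{N_{t-s}}$ is constant in $s$. This is the moment duality

$$
\mathbb E_y(1-X_t)^n=\mathbb E_n(1-y)^{N_t}. \tag{3}
$$

For each integer $p\ge1$ there is an $\varepsilon>0$ with $\mathcal Gn^p\le C-\varepsilon n^{p+1}$. By Jensen's inequality $M(t)=\mathbb E_nN_t^p$ satisfies $M'\le C-\varepsilon M^{1+1/p}$. Above a level $M_0$ independent of $n$ this gives $(M^{-1/p})'\geq\varepsilon/(2p)$, so

$$
\sup_n\mathbb E_nN_t^p\le\max\big\{M_0,\ (2p/(\varepsilon t))^p\big\}<\infty,\qquad t>0. \tag{4}
$$

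Two copies of $N$ cannot cross without meeting, so the law of $N_t$ increases stochastically with the initial state. By (4) the limits

$$
q_l(t)=\lim_{n\to\infty}\mathbb P_n(N_t=l)
$$

form a probability distribution with all moments finite, and $\mathbb E_nw(N_t)\to\sum_lq_l(t)w(l)$ for every $w$ of polynomial growth.

## 3. Bridges from zero to zero

For $0<x,z<1$ and $0<t<T$, the bridge from $x$ to $z$ has density

$$
f_{x,z,[0,T]}(y;t)=\frac{f(x,y;t)f(y,z;T-t)}{f(x,z;T)} \tag{5}
$$

at time $t$. The density $f_{0,0,[0,T]}(y;t)$ is its limit as $x,z\to0$. To find it, define

$$
\psi_n(y)=2\mathcal L(1-y)^n=n\big(n+\theta-1-\gamma(1-y)\big)\,y(1-y)^{n-1}
$$

and

$$
u_t(y)=\sum_{l\ge1}q_l(t)\psi_l(y),\qquad h(t)=\lim_{y\to0}\frac{u_t(y)}y=\sum_{l\ge1}l(l+\theta-1-\gamma)q_l(t). \tag{6}
$$

The function $\psi_n$ is the Beta$(2,n)$ density multiplied by a factor tending uniformly to $1$. It is thus nonnegative for large $n$ and is an approximate identity at $0$. Precisely, if $|\phi(z)|\le K(1-z)^{-2}$ and $\phi(0+)$ exists, then

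$$
\Big|\int_0^1\psi_n\phi\,dz\Big|\le CK\quad(n\ge3),\qquad \int_0^1\psi_n\phi\,dz\to\phi(0+). \tag{7}
$$

Differentiating (3) in $t$ gives $P_t\psi_n(y)=\mathbb E_n\psi_{N_t}(y)$. Since $\psi_n$ vanishes at $0$ and $1$ for $n\geq 2$, we obtain the identity on which the proof rests:

$$
\int_0^1f(y,z;t)\psi_n(z)\,dz=\mathbb E_n\psi_{N_t}(y)\ \longrightarrow\ u_t(y),\qquad n\to\infty. \tag{8}
$$

**The normalizing constant.** For all $l$ we have $|\psi_l(y)|\le Cl^2y(\theta+1-y)$. By (4), the convergence in (8) is dominated by $Cy(\theta+1-y)$, which is bounded and integrable against $m$. The Chapman-Kolmogorov equation therefore passes to the limit:

$$
u_{t+s}(y)=\int_0^1f(y,z;t)u_s(z)\,dz. \tag{9}
$$

Using (8), then (1) and (9), and finally (7),

$$
\int_0^1m\,u_t\,u_{T-t}\,dy=\lim_n\int_0^1m\,(P_t\psi_n)\,u_{T-t}\,dy=\lim_n\int_0^1\psi_n\,m\,u_T\,dz=h(T). \tag{10}
$$

We also need $u_t>0$ on $(0,1)$. By (8), $u_s\ge0$ for all $s>0$. For each $n$,

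$$
\sum_{l\ge n}q_l(s)\ge\mathbb P_n(N_s\ge n)\to1\qquad\text{as }s\to0,
$$

so $h(s)\to\infty$ by (6). Thus $u_s$ is positive near $0$ when $s$ is small, and (9) gives positivity on $(0,1)$ at every later time.

**The limit at the boundary.** Put

$$
R_t(y,z)=f(y,z;t)\big/f(\tfrac12,z;t).
$$

By (2) this is nonincreasing in $z$ if $y<\frac12$ and nondecreasing if $y>\frac12$. Hence $R_t(y,0+)$ exists in $[0,\infty]$.

For any $\delta>0$, $\psi_n\to0$ uniformly on $[\delta,1]$, so (8) remains true with the integral restricted to $(0,\delta)$. Apply this at $y$ and at $\frac12$. As $\psi_n\geq0$ for large $n$, the ratio $u_t(y)/u_t(\frac12)$ lies between the infimum and the supremum of $R_t(y,\cdot)$ on $(0,\delta)$. Letting $\delta\to0$,

$$
R_t(y,0+)=u_t(y)\big/u_t(\tfrac12). \tag{11}
$$

By (1), the bridge density (5) is the probability density in $y$ proportional to

$$
m(y)R_t(y,x)R_{T-t}(y,z). \tag{12}
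$$

By (11), this converges as $x,z\to0$ to a positive multiple of $m\,u_tu_{T-t}$. For $y\le\frac12$, (12) is bounded by its limit, which is integrable by (10). For $y>\frac12$ and $x,z\le\frac12$, it is bounded by its value at $x=z=\frac12$, which is a multiple of a bridge density. Dominated convergence and (10) now prove the following theorem.

**Theorem 1.** Let $\theta,\gamma\ge0$ and $0<t<T$. As $x,z\to0$, the bridge density (5) converges at every $y\in(0,1)$, and in $L^1$, to

$$
f_{0,0,[0,T]}(y;t)=\frac{m(y)\,u_t(y)\,u_{T-t}(y)}{h(T)}, \tag{13}
$$

where $u_t$ and $h$ are given by (6).

The two factors describe lineages followed from time $t$ towards $0$ and towards $T$. The formula is unchanged when $t$ and $T-t$ are exchanged.

### 3.1. Neutral bridges

When $\gamma=0$, $N_t$ counts the non-mutant lineages in the coalescent, and $q_l(t)$ is the usual $q_l^\theta(t)$. Then $m(y)u_t(y)$ equals

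$$
g_\theta(y;t)=\sum_{l\ge1}l(l+\theta-1)(1-y)^{l+\theta-2}q_l^\theta(t).
$$

Only $h(T)=\lim_n\mathbb E_n[2\lambda_{N_T}]$ remains to be evaluated. Its value follows from moment formulae of Griffiths (1980) and Tavaré (1984), but a direct calculation with their eigenfunctions is short.

For $k\geq1$ let $v_k(n)=n_{[k]}/(n+\theta)_{(k)}$, with $v_k(0)=0$. Substitution shows that $\mathcal Gv_k=-\lambda_kv_k$ and

$$
(2k+\theta-1)v_k(n)=(n+\theta+k-1)v_k(n)-(n+\theta+k)v_{k+1}(n).
$$

Summing over $k$ gives the finite sum $n=\sum_k(2k+\theta-1)v_k(n)$. Apply $-2\mathcal G$ and take expectations:

$$
\mathbb E_n[2\lambda_{N_T}]=\sum_{k\geq1}2\lambda_k(2k+\theta-1)e^{-\lambda_kT}v_k(n).
$$

Since $0\le v_k(n)\le1$ and $v_k(n)\to1$ as $n\to\infty$, Theorem 1 takes the following form.

**Corollary 1** (GJS, Theorems 2 and 3). For $\gamma=0$ and $\theta\ge0$,

$$
f_{0,0,[0,T]}(y;t)=\frac{y(1-y)^{1-\theta}\,g_\theta(y;t)\,g_\theta(y;T-t)}{\sum_{l\ge1}e^{-l(l+\theta-1)T/2}(2l+\theta-1)\,l(l+\theta-1)}.
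$$

At $\theta=0$ the terms with $l=1$ vanish, leaving the formula of Schraiber, Griffiths and Evans (2013). The genealogical reading in GJS is visible in $\psi_l(y)$, which is now $l+\theta-1$ times the binomial probability that exactly one of $l$ lineages has type $A$.

### 3.2. Bridges with selection and typed lineages

Theorem 1 already gives the density when $\gamma>0$. GJS express it through a process that records the types of the lineages, and we now show that the two expressions agree.

Write $\alpha=(i,j)$ for the numbers of lineages of types $A$ and $a$, and $n=|\alpha|=i+j$. Let $c_\alpha=c(i,j+\theta)$ be the mean of $e^{\gamma z}$ under the Beta$(i,j+\theta)$ law, so that $1\le c_\alpha\le e^\gamma$. Let $\pi_\alpha$ be that law weighted by $e^{\gamma z}/c_\alpha$. Here Beta$(0,\cdot)=\delta_0$ and Beta$(\cdot,0)=\delta_1$.

The typed process $\alpha(t)$ of Barbour, Ethier and Griffiths (2000) has jump rates

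$$
Q(\alpha,\beta)=\frac{c_\beta}{2c_\alpha}\times
\begin{cases}
i(n+\theta-1),&\beta=(i-1,j),\\
j(n+\theta-1),&\beta=(i,j-1),\\
\gamma n(j+\theta)/(n+\theta),&\beta=(i,j+1).
\end{cases} \tag{14}
$$

Its size is again dominated by a Yule process. It cannot return to $S=\{(i,j):i\ge1,\ j+\theta>0\}$ after leaving, so we stop it on exit. Denote its transition probabilities by $p_{\alpha\beta}(t)$.

The functions $b_\beta(t,y)$, $\beta\in S$, used by GJS are the limits of $p_{\alpha\beta}(t)$ as $n\to\infty$ with $i/n\to y$. The argument below applies to limits along any subsequences, and these exist by diagonal selection. The construction of the process from infinity is therefore not needed.

The Appendix shows that, for $\alpha\in S$ and $r=1,2$,

$$
\sum_{\beta\in S,\ \beta_1\ge r}|\beta|^2p_{\alpha\beta}(t)\le C(i/n)^r,
\qquad\text{and hence}\qquad
\sum_{\beta\in S,\ \beta_1\ge r}|\beta|^2b_\beta(t,y)\le Cy^r. \tag{15}
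$$

**The link with the diffusion.** This step is the generator calculation behind the duality of Barbour, Ethier and Griffiths (2000). For $e_{i,j}(z)=z^i(1-z)^j$,

$$
2\mathcal Le_{i,j}=i(i-1)e_{i-1,j}+j(j+\theta-1)e_{i,j-1}+\gamma n\,e_{i,j+1}-(2\lambda_n+\gamma j)e_{i,j}.
$$

Also $2m\mathcal L\phi=\big((1-z)^\theta e^{\gamma z}\phi'\big)'$. For $\alpha\in S$ and a polynomial $\phi$, two integrations by parts give

$$
\int_0^1e_\alpha(\mathcal L\phi)\,m\,dz=\int_0^1(\mathcal Le_\alpha)\phi\,m\,dz+\tfrac12\mathbf 1_{\{i=1\}}\phi(0)+\tfrac12e^\gamma\mathbf 1_{\{\theta=0,\,j=1\}}\phi(1).
$$

Divide by $\int e_\alpha m\,dz=B(i,j+\theta)c_\alpha$. The coefficients become the rates (14), with the boundary terms supplying the jumps out of $S$:

$$
\pi_\alpha(\mathcal L\phi)=\sum_{\beta\ne\alpha}Q(\alpha,\beta)\pi_\beta(\phi)-(\lambda_n+\tfrac12\gamma j)\pi_\alpha(\phi). \tag{16}
$$

Taking $\phi=1$ shows that the total jump rate is $\lambda_n+\gamma j/2$. So (16) says that $Q$ applied to $\alpha\mapsto\pi_\alpha(\phi)$ gives $\pi_\alpha(\mathcal L\phi)$. This also holds at the stopped states, where both sides are zero.

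Thus $Q$ and $\mathcal G$ agree on the bounded function $(\alpha,l)\mapsto\pi_\alpha(e_{0,l})$. The argument for (3), followed by (3) itself and linearity, gives

$$
\sum_\beta p_{\alpha\beta}(t)\pi_\beta(\phi)=\pi_\alpha(P_t\phi).
$$

By (3), $P_t\phi$ is continuously differentiable on $[0,1]$. Let $n\to\infty$ with $i/n\to y\in(0,1)$, so that $\pi_\alpha\to\delta_y$ weakly. Using (15), for every polynomial $\phi$ vanishing at $0$ and $1$,

$$
\sum_{\beta\in S}b_\beta(t,y)\pi_\beta(\phi)=P_t\phi(y). \tag{17}
$$

This is an integrated form of the expansion of Barbour, Ethier and Griffiths.

**The numerator.** For $\beta=(i,k)\in S$, the Beta$(i,k+\theta)$ density is $(k+\theta)(1-z)^{-2}$ times the negative binomial probability

$$
\frac{(k+\theta+1)_{(i-1)}}{(i-1)!}\,z^{i-1}(1-z)^{k+\theta+1}.
$$

The density of $\pi_\beta$ is therefore at most $C|\beta|(1-z)^{-2}$. Its limit at $0$ is zero if $i\ge2$, and is

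$$
\kappa_k=(k+\theta)\big/c(1,k+\theta)
$$

if $i=1$. Take $\phi=\psi_l$ in (17) and let $l\to\infty$. By (7), (8) and (15),

$$
\sum_k\kappa_k\,b_{(1,k)}(t,y)=u_t(y). \tag{18}
$$

Here and below, $k$ runs over the nonnegative integers with $k+\theta>0$.

**The denominator.** By (6), $h(T)$ is the derivative at $y=0$ of the sum (18) at time $T$. GJS write the derivative inside the sum, so we check that this is allowed.

By (15), $b_{(1,k)}(T,0)=0$. Also by (15), every sequence $y\to0$ has a subsequence along which $b_{(1,k)}(T,y)/y\to a_k$ for all $k$, and sums of these ratios against weights of order $k+1$ converge as well. Divide (18) and (17) by $y$. The terms with $\beta_1\ge2$ contribute $O(y)$, so

$$
\sum_k\kappa_ka_k=h(T),\qquad \sum_ka_k\pi_{(1,k)}(\phi)=(P_T\phi)'(0).
$$

The second identity holds for all polynomials vanishing at $0$ and $1$, so it determines the finite measure $\sum_ka_k\pi_{(1,k)}$ on $(0,1)$. The density of this measure is

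$$
e^{\gamma z}(1-z)^{\theta-1}\sum_k\kappa_ka_k(1-z)^k.
$$

By uniqueness of power series coefficients, the $a_k$ do not depend on the subsequence. Hence the right derivative $b'_{(1,k)}(T,0)$ exists and equals $a_k$. Substitution in (13) completes the proof of the next theorem.

**Theorem 2** (GJS, Theorem 4). Let $\gamma>0$, $\theta\ge0$ and

$$
g_\theta(y;t;\gamma)=y^{-1}(1-y)^{\theta-1}e^{\gamma y}\sum_k b_{(1,k)}(t,y)\frac{k+\theta}{c(1,k+\theta)}.
$$

Then, for $0<t<T$,

$$
f_{0,0,[0,T]}(y;t)=\frac{y(1-y)^{1-\theta}e^{-\gamma y}\,g_\theta(y;t;\gamma)\,g_\theta(y;T-t;\gamma)}{\sum_kb'_{(1,k)}(T,0)\,(k+\theta)\big/c(1,k+\theta)}.
$$

Only states with exactly one lineage of type $A$ appear, in either direction of time.

In GJS these sums are printed as starting at $k=1$. That is correct for $\theta=0$. For $\theta>0$ the term $k=0$ must be included: at $\gamma=0$ it is the term $l=1$ in their Theorem 3.

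## Appendix: A moment bound for typed lineages

We prove (15) by comparison with $N_t$. For $r=1,2$, let $W(i,j)=i_{[r]}/n_{[r]}$ if $i\ge r$, and let $W(i,j)=0$ otherwise. Then

$$
iW(i-1,j)+jW(i,j-1)\le nW(i,j),\qquad W(i,j+1)\le W(i,j).
$$

The first inequality is an equality for $n>r$, and its left side is zero for $n\le r$.

For a nonnegative nondecreasing function $w$, set $F_w(\alpha)=W(\alpha)w(|\alpha|)/c_\alpha$ on $S$ and $F_w=0$ elsewhere. Put

$$
\sigma=\frac{\gamma n(j+\theta)}{2(n+\theta)}\le\frac\gamma2\min(n,\,j+\theta).
$$

Using (14) and the total jump rate from (16), for $\alpha\in S$,

$$
\begin{aligned}
c_\alpha\,QF_w(\alpha)&\le W(\alpha)\big[\lambda_nw(n-1)+\sigma w(n+1)-(\lambda_n+\tfrac12\gamma j)w(n)\big]\\
&\le W(\alpha)\big[\mathcal Gw(n)+\tfrac12\gamma\theta\,w(n)\big].
\end{aligned}
$$

Take $w_s(n)=\mathbb E_nN_s^4$. This is nondecreasing in $n$, is at most $C(1+n)^4$ for $s\le t$, and satisfies $\partial_sw_s=\mathcal Gw_s$. By Dynkin's formula,

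$$
s\mapsto e^{-\gamma\theta s/2}\,\mathbb E_\alpha F_{w_{t-s}}(\alpha(s))
$$

is nonincreasing on $[0,t]$. Comparing its values at $0$ and $t$, and using $1\le c_\beta\le e^\gamma$,

$$
\sum_{\beta\in S}p_{\alpha\beta}(t)W(\beta)|\beta|^4\le e^{\gamma+\gamma\theta t/2}\,W(\alpha)\,\sup_l\mathbb E_lN_t^4.
$$

The supremum is finite by (4). Finally $W(\alpha)\le(i/n)^r$, and $W(\beta)\ge|\beta|^{-2}$ when $\beta_1\ge r$. This proves the first bound in (15), and Fatou's lemma gives the second.
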